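\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}

\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Spatial chaos of solitary states for coupled oscillators with inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a ring of $N$ identical Kuramoto oscillators with inertia, coupled with any fixed relative radius, has exponentially many stable \textit{solitary states}. This holds in the whole parameter region above the homoclinic curve of the damped pendulum, and on every dense network with a spectral gap. When a finite fraction of the oscillators is solitary, a single four--dimensional Floquet problem gives a stability criterion for almost all their dispositions in space. We solve this problem for weak damping and show that the spatial entropy tends to its largest possible value $\ln 2$ in the Hamiltonian limit. The solution also reveals an instability that is absent for global coupling, and gives its asymptotic threshold in closed form.
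\vspace{\baselineskip}

\textit{Keywords}: solitary states, spatial chaos, Kuramoto with inertia.
\end{abstract}

\maketitle

Chimera states \cite{chim1,chim2} showed that identical oscillators can split into groups with different behavior, even when all of them are coupled in the same way. For finite networks, Ashwin and Burylko expressed this splitting in terms of mean frequencies and called the resulting patterns weak chimeras \cite{weak}.

Solitary states \cite{ss1,ss2} are weak chimeras in which scattered units leave a frequency--synchronized background. Jaros \textit{et al.} \cite{source} found them numerically on rings of oscillators with inertia, for local, non--local and global coupling, and traced their origin to a homoclinic bifurcation. They also inferred from their simulations that the number of stable solitary states grows exponentially with the network size, a property known as spatial chaos.

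Much of the later theory concerns all--to--all coupling, where two rotating clusters obey a pendulum equation \cite{bbb}. Approximate stability conditions are known for one solitary unit \cite{mun22}, and stability maps for clusters of any size have been computed numerically \cite{mun23,schohs}. Other studies treat clusters due to unequal natural frequencies \cite{barabash,medvedev}, or predict the frequency of a solitary node in a complex network by averaging \cite{niehues}. For global coupling, permutation symmetry turns one stable two--cluster state into exponentially many. A ring has only $2N$ rotations and reflections, and a typical disposition of solitary units lies in no two--cluster subspace. Continuation from uncoupled bistable units \cite{mackay} does not apply either, since here the coupling itself creates the bistability. We know of no proof of spatial chaos in this case.

In this Letter we give such a proof, with estimates independent of the network size. We also determine the growth rate of the number of states in the Hamiltonian limit. No numerical computation is used.

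The Kuramoto model with inertia \cite{erm,tanaka}, which also describes power grids \cite{power}, reads
\begin{equation}
m\ddot\varphi_i+\varepsilon\dot\varphi_i=\mu\sum_{j=1}^N W_{ij}\sin(\varphi_j-\varphi_i-\alpha),
\label{model}
\end{equation}
with $m,\varepsilon,\mu>0$ and $0<\alpha<\pi/2$. Measuring time in units of $\sqrt{m/\mu}$ replaces $m$ and $\mu$ by $1$, and $\varepsilon$ by
\[
\gamma=\varepsilon/\sqrt{m\mu}.
\]
We take $W_{ij}=A_{ij}/\sum_kA_{ik}$, where $A$ is symmetric with entries in $[0,1]$. The eigenvalues of $W$ lie in $[-1,1]$. One of them equals $1$ and belongs to the constant vector $\one$; we call the other $N-1$ non--trivial. The network is \textit{$b$--dense} if all row sums of $A$ are at least $bN$. It has \textit{gap} $g\in(0,1]$ if no non--trivial eigenvalue exceeds $1-g$.

For the ring of Ref.~\cite{source}, $W_{ij}=1/(2P+1)$ when $i$ and $j$ are at most $P$ sites apart. Let $P/N\to r\in(0,1/2]$. The non--trivial eigenvalues are
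\[
w_k=\frac{\sin[(2P+1)\pi k/N]}{(2P+1)\sin(\pi k/N)},\qquad 1\le k\le N/2 .
\]
They satisfy $|w_k|\le N/[2k(2P+1)]$ and tend to $\sin(2\pi rk)/(2\pi rk)$ for fixed $k$. Since $|\sin kx|\le k|\sin x|$,
\begin{equation}
\max_k|w_k|\to w_*=\frac{\sin 2\pi r}{2\pi r}<1 .
\label{wstar}
\end{equation}
Large rings are therefore dense and have a gap, both uniformly in $N$.

We call a set $S$ of sites a \textit{stable solitary set} if Eq.~(\ref{model}) has an attractor (a compact, asymptotically stable invariant set) with the following property. Along every nearby trajectory the phase differences outside $S$ stay bounded, while $\liminf_{t\to\infty}(\varphi_i-\varphi_k)/t>0$ for all $i\in S$, $k\notin S$. Different sets give disjoint attractors. For a sequence of networks, the \textit{spatial entropy} is
\[
h=\liminf_{N\to\infty}\frac1N\ln\#\{\text{stable solitary sets}\}\le\ln2 .
\]
We write $H(f)=-f\ln f-(1-f)\ln(1-f)$.

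We use the following classical facts \cite{tricomi,levi} about the pendulum
\begin{equation}
\ddot z+\gamma\dot z+\sin z=I .
\label{pend}
\end{equation}
There is a threshold $T(\gamma)\in(0,1]$, with $T(\gamma)=4\gamma/\pi+o(\gamma)$ as $\gamma\to0$. For $0\le I<T(\gamma)$ every solution tends to an equilibrium. For $I>T(\gamma)$ there is a unique rotation $\dot z=V(z)>0$ with $V$ $2\pi$--periodic. Where $T<1$, it is the curve of homoclinic bifurcation.

Our first result locates the onset of spatial chaos.

\begin{theorem}
Fix $\alpha,\gamma,b,g$, and consider $b$--dense networks with gap $g$, of any size $N$.

(a) If $\sin\alpha>T(\gamma)$, there is $c\in(0,1/2)$ such that every non--empty set $S$ with $|S|\le cN$ is a stable solitary set. Hence $h\ge H(c)>0$.

(b) If $\sin\alpha<T(\gamma)$, there is $c>0$ with the following property. If $|S|\le cN$ and the phases outside $S$ stay within $c$ of each other for all $t\ge0$, then all phase differences in the network stay bounded.
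\end{theorem}

The boundary $\sin\alpha=T(\gamma)$ does not depend on the coupling radius. For small $\alpha$ it becomes $\mu\approx16\varepsilon^2/(\pi^2m\alpha^2)$. At $m=1$, $\varepsilon=0.1$ this is $0.0162/\alpha^2$, close to the fit $0.0168/\alpha^2$ reported for $N=100$, $r=0.4$ \cite{source}. By part (a), the second boundary seen there near $\alpha=\pi/2$ is a finite--size effect.

To go beyond small sets, fix a solitary fraction $f\in(0,1/2)$ and put $\delta=1-2f$. If each site saw exactly this fraction among its neighbors, the background phase $\theta$ and the solitary phase $\psi=\theta+\eta$ would obey the two--cluster equations \cite{bbb,mun23}
\begin{equation}
\begin{split}
\ddot\theta+\gamma\dot\theta&=-(1-f)\sin\alpha+f\sin(\eta-\alpha),\\
\ddot\eta+\gamma\dot\eta&=\delta\sin\alpha-R\sin(\eta+\beta),
\end{split}
\label{two}
\end{equation}
where $Re^{i\beta}=\cos\alpha+i\delta\sin\alpha$. A \textit{rotation} is a solution with $\dot\eta>0$, $\eta(t+\tau)=\eta(t)+2\pi$ and $\dot\theta$ $\tau$--periodic. In the spirit of Pecora and Carroll \cite{msf}, we associate with it the master equation
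\begin{equation}
\ddot\xi+\gamma\dot\xi+\cA_w(t)\xi=0,\qquad \cA_w=\Lambda-wBD ,
\label{master}
\end{equation}
for $\xi\in\mathbb C^2$. Here $D=\diag(1-f,f)$,
\[
B(t)=\begin{pmatrix}\cos\alpha&\cos(\eta-\alpha)\\ \cos(\eta+\alpha)&\cos\alpha\end{pmatrix},
\]
and $\Lambda(t)$ is the diagonal matrix of the row sums of $BD$. The rotation is \textit{stable at $w$} if all Floquet multipliers of Eq.~(\ref{master}) lie inside the unit circle. The values $w=0$ and $w=1$ give the transversal and tangential equations of Ref.~\cite{mun23}.

Let $\chi$ be the indicator of $S$ and $E=\diag(\chi_j-f)$. We measure how unevenly $S$ is spread by
\[
d(S)=\max_i\sum_k\big|(WEW)_{ik}\big| .
\]
On the ring, two coupling windows intersect in at most two arcs. So $d(S)\le2\zeta/b^2$ whenever every arc of length $l$ contains $fl\pm\zeta N$ sites of $S$.

\begin{theorem}
Let the rotation be stable at every $w$ in a compact set $\Sigma\subset[-1,1)$ containing $0$, and fix $b$. There are $d_0,C>0$ such that the following holds on every $b$--dense network whose non--trivial eigenvalues lie in $\Sigma$.

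(a) Every $S$ with $d(S)\le d_0$ carries an exponentially stable solitary state, periodic up to a common phase shift. For $0\le t\le\tau$ it lies within $Cd(S)$ of $\psi(t)$ on $S$ and of $\theta(t)$ elsewhere.

(b) All sets of size $\lfloor(N+1)f\rfloor$ satisfy $d(S)\le d_0$, except for a fraction of at most $2N^2(N+1)e^{-2b^4d_0^2N}$. Hence $h\ge H(f)$.
\end{theorem}

These states have exactly two mean frequencies, like those observed in Ref.~\cite{source}. The hypothesis can be verified analytically when the damping is weak.

\begin{theorem}
(a) There is an absolute constant $c_0>0$ such that, if $0<f<1/2$ and
\begin{equation}
\gamma^2\le c_0\,\delta^3\sin^3\alpha\cos\alpha ,
\label{cond}
\end{equation}
then the rotation exists and is stable at every $w\in[-1,1)$.

(b) Fix $\alpha$ and $s>0$, put $\delta^3=s\gamma^2$ and let $\gamma\to0$. The rotation exists, and the largest real part of its Floquet exponents is
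\begin{equation}
-\frac\gamma2\left[1-\frac{w^2\cos\alpha}{2s\sin^2\alpha}+o(1)\right],
\label{rate}
\end{equation}
uniformly for $w$ in compact subsets of $[-1,1)$.
\end{theorem}

Condition (\ref{cond}) does not involve the network. For global coupling one can take $f=|S|/N$, so that $d(S)=0$. Then all sets with $0<|S|<N/2$ are stable solitary sets at once, provided $\gamma^2N^3\le c_0\sin^3\alpha\cos\alpha$.

Part (b) shows that the power $\delta^3$ in Eq.~(\ref{cond}) cannot be lowered. Long waves on the ring have $w\approx w_*$, and their exponent (\ref{rate}) changes sign at
\begin{equation}
1-2f\simeq\left(\frac{w_*^2\,\varepsilon^2\cos\alpha}{2m\mu\sin^2\alpha}\right)^{1/3}.
\label{fmax}
\end{equation}
This instability has no counterpart for global coupling, where all non--trivial eigenvalues vanish. Together, the theorems give the entropy of the ring.

\begin{corollary}
For the ring with $P/N\to r\in(0,1/2]$, $h>0$ whenever $\sin\alpha>T(\gamma)$. For fixed $\alpha$ and $\gamma\to0$,
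\[
0\le\ln2-h\le\left[\frac12\left(\frac{w_*^2\cos\alpha}{2\sin^2\alpha}\right)^{2/3}+o(1)\right]\gamma^{4/3}.
\]
\end{corollary}

Indeed, the first claim is Theorem 1(a). For the second, take any $s>w_*^2\cos\alpha/(2\sin^2\alpha)$ and $\Sigma=[-w',w']$ with $w'$ slightly larger than $w_*$. Then apply Theorems 3(b) and 2, and use $H(f)=\ln2-\delta^2/2+O(\delta^4)$.

We now turn to the mechanism behind these results and prove them. Below, $|\cdot|$ is the maximum norm and $\|\cdot\|$ is its operator norm. Constants $C,\nu>0$ may change from line to line, but never depend on $N$, $W$ or $S$. Let $p_i=\sum_kA_{ik}/\sum_{j,k}A_{jk}$, $\langle u\rangle=\sum_ip_iu_i$ and $\Pi u=\langle u\rangle\one$. The matrix $W$ is self--adjoint for the product $\langle uv\rangle$. Density gives $W_{ij}\le1/(bN)\le p_j/b^2$, so by Jensen's inequality
\begin{equation}
|Wu|\le b^{-1}\langle u^2\rangle^{1/2}.
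\label{smooth}
\end{equation}
This turns spectral information into control of each oscillator.

\begin{lemma}
Let $L(t),Q(t)$ be continuous $\tau$--periodic matrices of fixed size, acting identically at every site. Suppose that all multipliers of $\dot Y=(L+wQ)Y$ lie inside the unit circle for $w$ in a compact set $\Sigma\ni0$. On $b$--dense networks with non--trivial eigenvalues in $\Sigma$, the propagators $U_0$ of $L$ and $U$ of $L+QW$ satisfy, for $t\ge t'$,
\[
\|U_0(t,t')\|+\|U(t,t')(1-\Pi)\|\le Ce^{-\nu(t-t')}.
\]
\end{lemma}

\begin{proof}
For each $w\in\Sigma$ some power of the monodromy matrix has norm below $1/2$, and this persists for nearby $w$. By compactness, the propagators of $L+wQ$ are bounded by $Ce^{-2\nu(t-t')}$ uniformly on $\Sigma$. This covers $U_0$. By the spectral theorem it also covers $U(1-\Pi)$ in the norm $\langle u^2\rangle^{1/2}$. Now use
\[
U(t,t')=U_0(t,t')+\int_{t'}^tU_0(t,t'')Q(t'')WU(t'',t')\,dt''
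\]
and Eq.~(\ref{smooth}). In the maximum norm, $U(1-\Pi)$ is then bounded by $C(1+t-t')e^{-2\nu(t-t')}$.
\end{proof}

It is convenient to put two oscillators $x_i,y_i$ at every site. Both feel the local field, but only one contributes to it; the other is a test oscillator, as in Ref.~\cite{schohs}. Thus
\begin{equation}
\ddot x_i+\gamma\dot x_i=\Phi_i(x_i),\qquad \ddot y_i+\gamma\dot y_i=\Phi_i(y_i),
\label{double}
\end{equation}
where
\begin{multline*}
\Phi_i(z)=\sum_jW_{ij}\big[(1-\chi_j)\sin(x_j-z-\alpha)\\+\chi_j\sin(y_j-z-\alpha)\big].
\end{multline*}
Setting $\varphi_i=y_i$ on $S$ and $\varphi_i=x_i$ elsewhere maps solutions of Eq.~(\ref{double}) onto solutions of Eq.~(\ref{model}). This projection is open, so it sends trapping regions to trapping regions and stable orbits to stable orbits.

\begin{proof}[Proof of Theorem 1]
Put $\rho=\max_i\sum_{j\in S}W_{ij}\le c/b$. In both parts we compare with a pendulum of constant torque, an idea used for global coupling in Ref.~\cite{barabash}. If $\dot z=V(z)>0$ is an orbit of Eq.~(\ref{pend}), and $z(t)$ solves the same equation with a variable torque $I(t)$, then
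\begin{equation}
\frac{d}{dt}\big[\dot z-V(z)\big]=I(t)-I\quad\text{when }\dot z=V(z).
\label{barrier}
\end{equation}

(a) Let $u=x-\Pi x$ and $z_i=y_i-\langle x\rangle+\alpha$. Taylor's formula gives
\begin{align*}
\Phi_i(x_i)&=-\sin\alpha-\cos\alpha\,[(1-W)u]_i+F_i,\\
\Phi_i(y_i)&=-\sin z_i+\tilde F_i,
\end{align*}
with $|F|\le2\rho+2|u|^2$ and $|\tilde F|\le2\rho+|u|$. Since $\langle Wu\rangle=\langle u\rangle=0$,
\begin{align}
\ddot u+\gamma\dot u+\cos\alpha\,(1-W)u&=F-\Pi F,\label{ueq}\\
\ddot z_i+\gamma\dot z_i+\sin z_i&=\sin\alpha+\tilde F_i-\langle F\rangle.\label{zeq}
\end{align}
The Lemma applies to the left side of Eq.~(\ref{ueq}), with $\Sigma=[-1,1-g]$. For $Y=(u,\dot u)$ define the norm $|Y|_*=\sup_{t\ge0}e^{\nu t}|U(t,0)Y|$. Then $|Y|\le|Y|_*\le C|Y|$, and the upper right derivative along solutions obeys
\[
\frac{d^+}{dt}|Y|_*\le-\nu|Y|_*+4C\big(\rho+|Y|_*^2\big).
\]

Choose $\zeta>0$ with $\sin\alpha-\zeta>T(\gamma)$, and let $V_\pm$ be the rotations for the torques $I_\pm=\sin\alpha\pm\zeta$. At a common point we would have $V_+'>V_-'$, so these periodic graphs cannot meet. Their averages over $z$ are $I_\pm/\gamma$, hence $V_-<V_+$. Choose $a\in(0,1)$, and then $c$, so small that
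\[
4C(\rho+a^2)<\nu a,\qquad 4\rho+a+2a^2<\zeta .
\]
With phases taken modulo $2\pi$, the region
\[
|Y|_*\le a,\quad V_-(z_i)\le\dot z_i\le V_+(z_i)\ \ \forall i,\quad|\langle\dot x\rangle|\le2/\gamma
\]
is compact. The flow crosses each part of its boundary strictly inwards. This follows, respectively, from the inequality for $|Y|_*$, from Eqs.~(\ref{barrier}) and (\ref{zeq}), and from $|\Phi_i|\le1$. The projected region is therefore trapping and contains an attractor. In it, the phases outside $S$ differ by at most $2a$, while $\varphi_i-\varphi_k=z_i-\alpha-u_k$ for $i\in S$, $k\notin S$, with $\dot z_i\ge\min V_->0$. Finally, there are $e^{N(H(c)+o(1))}$ sets with $|S|\le cN$.

(b) Take $k\notin S$, any $i$, and $z=\varphi_i-\varphi_k+\alpha$. Then $z$ solves Eq.~(\ref{pend}) with a torque $|I(t)|\le\sin\alpha+2c+4\rho$. For small $c$ there is a constant $I$ with $\sup|I(t)|<I<T(\gamma)$. The velocity $\dot z$ is bounded. Start the pendulum with torque $I$ at $z(0)$, with a velocity above $\sup|\dot z|$. It tends to an equilibrium, so it first traces a graph $V>0$ over a finite interval $[z(0),z_1)$, with $V\to0$ at $z_1$ and $\sin z_1\ge I$. By Eq.~(\ref{barrier}), our solution cannot cross this graph from below. At $(z_1,0)$ its acceleration is negative. Hence $z(t)\le z_1$ for all $t\ge0$. The substitution $z\to-z$ gives a lower bound.
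\end{proof}

For a finite solitary fraction the two groups act strongly on each other, and the operator $WE$ is not small even when $S$ is random. What is small is $WEW$. We exploit this by iterating Duhamel's formula, much as in the theory of collectively compact approximation \cite{anselone}.

\begin{proof}[Proof of Theorem 2]
(a) Write $d=d(S)=\|WEW\|$ and $X_0=(\theta\one,\psi\one,\dot\theta\one,\dot\psi\one)$. The vector field of Eq.~(\ref{double}) has uniformly bounded first and second derivatives. As $W\one=\one$, we have $|W\chi-f\one|=|WEW\one|\le d$. Hence $X_0(t)$ solves Eq.~(\ref{double}) up to an error $O(d)$. Up to a further $O(d)$, the Jacobian along $X_0$ is
\begin{equation}
L(t)+Q(t)W+J(t)WE .
\label{jac}
\end{equation}
Here $L+wQ$ is the $4\times4$ first--order form of Eq.~(\ref{master}), and $J$ maps positions to accelerations through $B\diag(-1,1)$. These matrices act identically at all sites, so they commute with $W$ and $E$. Let $U_S$ be the propagator of (\ref{jac}), and let $U_0,U$ be as in the Lemma.

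At $w=1$, Eq.~(\ref{master}) has the periodic solutions $(1,1)$ and $(\dot\theta,\dot\psi)$, and the solution $e^{-\gamma t}(1,1)$. By Liouville's formula its multipliers are $1,1,e^{-\gamma\tau},e^{-\gamma\tau}$. Let $\mathcal N(t)$ be the plane spanned by $(\one,\one,0,0)$ and $\dot X_0(t)$. Treating $\Pi Y$ by these facts and $(1-\Pi)Y$ by the Lemma, we obtain
\begin{equation}
\dist\big(U(t,t')Y,\mathcal N(t)\big)\le Ce^{-\nu(t-t')}|Y| .
\label{quot}
\end{equation}
Duhamel's formula gives the two identities
\begin{align*}
U_S(t,0)&=U(t,0)+\int_0^tU(t,t')JWE\,U_S(t',0)\,dt',\\
U_S(t',0)&=U_0(t',0)\\
&\quad+W\int_0^{t'}U_0(t',t'')(Q+JE)U_S(t'',0)\,dt''.
\end{align*}
Insert the second into the first. The double integral contains the factor $WEW$, so by Gronwall's inequality its norm is at most $C_td$, where $C_t$ may also depend on $t$. The single integral is estimated by Eq.~(\ref{quot}) and the decay of $U_0$. Thus
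\begin{equation}
\dist\big(U_S(t,0)Y,\mathcal N(t)\big)\le\big[C(1+t)e^{-\nu t}+C_td\big]|Y| .
\label{key}
\end{equation}

Let $\mathcal H$ be the space of perturbations whose $x$ and $y$ components both have zero mean $\langle\cdot\rangle$. Since $\dot\eta(0)>0$, it is complementary to $\mathcal N(0)$, and the projection $\Pi'$ onto $\mathcal H$ along $\mathcal N(0)$ is uniformly bounded. Define a return map $\mathcal P_n$ on $\mathcal H$ as follows. Start at $X_0(0)+Y$ and follow the flow until $\langle y-x\rangle$ has grown by $2\pi n$. Subtract $2\pi n$ from $y$, shift all phases so that $\langle x\rangle=\theta(0)$, and subtract $X_0(0)$. For fixed $n$ and small $|Y|+d$, this map is defined, and Gronwall's inequality gives $|\mathcal P_n(0)|\le C_nd$ and
\[
\big\|\mathcal P_n'(Y)-\Pi'U_S(n\tau,0)|_{\mathcal H}\big\|\le C_n(|Y|+d).
\]
Fix $n$ so that $\|\Pi'\|C(1+n\tau)e^{-\nu n\tau}\le1/4$. By Eq.~(\ref{key}), we can then choose $a$, and after it $d_0$, so that $\|\mathcal P_n'\|\le1/2$ on the ball $|Y|\le a$ and $|\mathcal P_n(0)|\le a/2$.

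So $\mathcal P_n$ contracts this ball to a unique fixed point $Y_*$, with $|Y_*|\le2C_nd$. The point $\mathcal P_1(Y_*)=O(d)$ lies in the ball and is also fixed by $\mathcal P_n=\mathcal P_1^n$, so it equals $Y_*$. The orbit through $X_0(0)+Y_*$ is therefore periodic up to a phase shift, and its phase shifts form an exponentially attracting set. In each period $y$ gains exactly one turn on $x$. Its projection is the required state.

(b) Put each site into $S$ independently with probability $f$. The entry $(WEW)_{ik}$ is a sum of $N$ independent centered terms, each ranging over an interval of length at most $(bN)^{-2}$. By Hoeffding's inequality \cite{hoeffding}, its modulus exceeds $d_0/N$ with probability at most $2e^{-2b^4d_0^2N}$. Sum this over the $N^2$ entries. Then condition on $|S|=\lfloor(N+1)f\rfloor$, which is the most likely size and so has probability at least $1/(N+1)$. The conditional law of $S$ is uniform, and Stirling's formula gives $h\ge H(f)$.
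\end{proof}

It remains to solve the master equation. For weak damping the two groups pass each other quickly, which allows us to eliminate all non--zero harmonics.

\begin{proof}[Proof of Theorem 3]
Let $\Omega_0=\delta\sin\alpha/\gamma$, which is large in both parts. The energy $\mathcal E=\dot\eta^2/2-R\cos(\eta+\beta)$ satisfies $\dot{\mathcal E}=\gamma\dot\eta(\Omega_0-\dot\eta)$, and $R\le1$. Hence the band $|\mathcal E-\Omega_0^2/2|\le2$, $\dot\eta>0$, is forward invariant. Its return map sends an interval into itself, so the band contains a rotation, on which $|\dot\eta^2-\Omega_0^2|\le6$. The first equation in (\ref{two}) then has a unique periodic solution $\dot\theta$. With $\Omega=2\pi/\tau$ and $\eta(0)=0$,
\begin{equation}
\Omega=\Omega_0\big[1+O(\Omega_0^{-2})\big],\qquad\eta(t)=\Omega t+O(\Omega^{-2}).
\label{fast}
\end{equation}
A bar will denote the time average. By Eq.~(\ref{fast}), $\overline B=\cos\alpha+O(\Omega^{-2})$, where scalars stand for multiples of the identity.

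Floquet solutions have the form $\xi=e^{\lambda t}v(t)$, with $v$ $\tau$--periodic and $|\operatorname{Im}\lambda|\le\Omega/2$. On periodic functions with the $L^2$ norm, let $G_\lambda$ annihilate the mean and divide the harmonic $e^{i\ell\Omega t}$, $\ell\ne0$, by
\[
\sigma_\ell(\lambda)=(\lambda+i\ell\Omega)(\lambda+i\ell\Omega+\gamma).
\]
Both factors have modulus at least $\Omega/2$. So $G_\lambda$ has norm at most $4\Omega^{-2}$, and $\partial_\lambda G_\lambda$ has norm at most $16\Omega^{-3}$. The non--zero harmonics of Eq.~(\ref{master}) give
\[
v=\cR_w\overline v,\qquad\cR_w=(1+G_\lambda\cA_w)^{-1}=1+O(\Omega^{-2}).
\]
Averaging Eq.~(\ref{master}) shows that the exponents are exactly the zeros of
\begin{equation}
\det\big[\lambda^2+\gamma\lambda+M(\lambda,w)\big],
\label{det}
\end{equation}
where the $2\times2$ matrix $M$ is defined by $M\overline v=\overline{\cA_w\cR_w\overline v}$. It is bounded and analytic in $\lambda$, it is real at $\lambda=0$, and
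\begin{equation}
\partial_\lambda M=-\overline{\cA_w\cR_w(\partial_\lambda G_\lambda)\cA_w\cR_w}=O(\Omega^{-3}).
\label{dM}
\end{equation}
The periodic solutions $(1,1)$ and $(\dot\theta,\dot\psi)$ at $w=1$ have linearly independent averages. Therefore
\begin{equation}
M(0,1)=0 .
\label{M01}
\end{equation}

(a) All implied constants in this part are absolute. At $\lambda=0$ the resolvent identity gives
\[
\cA_w\cR_w-\cA_1\cR_1=(1-w)(1-\cA_1\cR_1G_0)BD\cR_w .
\]
Since $D$ commutes with $\Lambda$,
\[
D\cR_w=[1+G_0(\Lambda-wDB)]^{-1}D=[1+O(\Omega^{-2})]D .
\]
Averaging and using Eq.~(\ref{M01}), we find
\[
M(0,w)=(1-w)\big[\cos\alpha+O(\Omega^{-2})\big]D .
\]
Condition (\ref{cond}) implies $\Omega^{-2}\le2c_0\delta\cos\alpha$ and $\Omega^{-3}\le2c_0\gamma$. Thus $M(0,w)$ is a positive multiple of the real matrix $[1+O(c_0\delta)]D$. The eigenvalues of $D$ differ by $\delta$. For small $c_0$, it follows that $M(0,w)$ has two distinct real eigenvalues and an eigenvector matrix $1+O(c_0)$. Its trace and determinant are positive, so the eigenvalues are positive; call them $\omega_1^2,\omega_2^2$.

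By Eq.~(\ref{dM}), in this eigenbasis the matrix in (\ref{det}) is
\[
\diag(\lambda^2+\gamma\lambda+\omega_j^2)+O(c_0\gamma|\lambda|).
\]
It is invertible at $\lambda=0$. For $\lambda\ne0$ with $\operatorname{Re}\lambda\ge0$,
\[
|\lambda^2+\gamma\lambda+\omega_j^2|\ge|\lambda|\operatorname{Re}(\lambda+\gamma+\omega_j^2/\lambda)\ge\gamma|\lambda| ,
\]
so it is again invertible if $c_0$ is small. All exponents therefore have negative real part.

(b) Now $\Omega^{-2}$ is of the order of $\delta$, $\gamma=o(\delta)$, and $\Omega^{-3}=[1+o(1)]\gamma/(s\sin^3\alpha)$. By Eq.~(\ref{fast}), the oscillating part of $\cA_w$ is $\cA_+e^{i\Omega t}+\cA_-e^{-i\Omega t}+O(\delta)$, where $\cA_-$ is the complex conjugate of
\[
\cA_+=\frac14\begin{pmatrix}e^{-i\alpha}&-we^{-i\alpha}\\-we^{i\alpha}&e^{i\alpha}\end{pmatrix}.
\]
The product $Z=\cA_-\cA_+$ equals
\[
Z=\frac1{16}\begin{pmatrix}1+w^2e^{2i\alpha}&-w(1+e^{2i\alpha})\\-w(1+e^{-2i\alpha})&1+w^2e^{-2i\alpha}\end{pmatrix}.
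\]
As $M$ is bounded, the zeros of (\ref{det}) lie in a fixed disc. There $\sigma_{\pm1}^{-1}=-\Omega^{-2}[1+o(1)]$ and $\partial_\lambda\sigma_{\pm1}^{-1}=\mp2i\Omega^{-3}[1+o(1)]$. Expanding $\cR_w$ to first order and using Eq.~(\ref{dM}), we get
\begin{align*}
M(0,w)&=\overline{\cA_w}+2\Omega^{-2}\operatorname{Re}Z+o(\delta),\\
\partial_\lambda M&=-4\Omega^{-3}\operatorname{Im}Z+o(\gamma),
\end{align*}
with real and imaginary parts taken entrywise. The average of $\cA_w$ has the form
\[
\overline{\cA_w}=(1-w)\cos\alpha\,D+\begin{pmatrix}e_1&-we_1\\-we_2&e_2\end{pmatrix},
\]
with $e_1,e_2$ independent of $w$. Equation (\ref{M01}) forces $e_j=-\frac14\Omega^{-2}\cos^2\alpha+o(\delta)$. The off--diagonal terms of order $\delta$ then cancel for every $w$, leaving
\[
M(0,w)=(1-w)\cos\alpha\,D-\frac{(1-w^2)\cos2\alpha}{8\Omega^2}+o(\delta).
\]
Hence its eigenvalues $\omega_j^2$ are real and tend to $\frac12(1-w)\cos\alpha$. They differ by $(1-w)\delta\cos\alpha+o(\delta)$, and the eigenvector matrix is $1+o(1)$.

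In this basis the matrix in (\ref{det}) has off--diagonal entries $O(\gamma)$ and diagonal entries $q_j+o(\gamma)$, where
\[
q_j=\lambda^2+\gamma_j\lambda+\omega_j^2,\qquad\gamma_{1,2}=\gamma\mp\frac{w^2\sin2\alpha}{4\Omega^3}.
\]
The determinant is $q_1q_2+o(\gamma)(|q_1|+|q_2|)+O(\gamma^2)$. Fix $\zeta>0$ and remove the discs of radius $\zeta\gamma$ around the four roots of $q_1q_2$; they are disjoint for small $\gamma$. Outside them $|q_j|\ge\zeta\gamma/C$ for both $j$, and $\max_j|q_j|\ge|q_1-q_2|/2\ge\delta/C$. The determinant there is thus $q_1q_2[1+o(1)]$. By Rouch\'e's theorem it has one zero in each disc and no others. Since $\zeta$ is arbitrary, the real parts of the exponents are $-\gamma_j/2+o(\gamma)$. The larger one is (\ref{rate}).
\end{proof}

In conclusion, we have proved that solitary states produce spatial chaos on non--locally coupled rings, and on all dense networks with a spectral gap. The region $\sin\alpha>T(\gamma)$ in which this happens cannot be enlarged beyond its boundary by states with few solitary units and a nearly in--phase background. In the Hamiltonian limit the number of stable states grows at the rate $\ln2-O(\gamma^{4/3})$, and almost every disposition with a given solitary fraction below one half is stable in large networks. Three questions are left open. Our estimates need $P/N$ bounded away from zero, so they do not cover local coupling. Theorem 1(b) does not exclude states with a strongly non--uniform background. Finally, Eq.~(\ref{fmax}) is the stability boundary of the master equation, and we have not determined what the finite ring does beyond it.

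\end{document}
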